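# Growth rates and confinement thresholds for the superradiant instability of giant quantum vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The instability of a multiply-quantised vortex has been interpreted as tunnelling out of a negative energy bound state, on the basis of a WKB approximation with no error estimate. Starting from the full Bogoliubov–de Gennes equations, we prove a Gamow law for vortices of large charge $\ell$. For azimuthal numbers proportional to $\ell$, it gives the exponentially small growth rates explicitly, with relative error $O(\ell^{-1/3}\log\ell)$. We then enclose the vortex in a reflecting wall and find two critical radii. Below $\sqrt3\,\ell/2$ healing lengths the vortex is stable at every azimuthal number, and this value is asymptotically sharp. The stability windows of a given bound state close at the radius $v_g/\Gamma$, where $\Gamma$ is its growth rate in the open system and $v_g$ is the phonon group velocity. We determine the width of the windows and the growth rate throughout this crossover.

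## I. Introduction

Since Gamow's theory of $\alpha$-decay [1], slow processes in many parts of physics have been traced to a wave leaking through a barrier. If the trapped wave has negative energy, the leak makes it grow. This happens in stars with an ergoregion [2] and in shallow water vortices [3,4]. Here we study the same process for a quantised vortex in a Bose–Einstein condensate.

Takeuchi, Kobayashi and Kasamatsu [5] found numerically that a doubly-quantised vortex is unstable in an infinite condensate. In a disc, they observed windows of stability that disappear as the radius grows, and fitted the crossover with an empirical formula. Giacomelli and Carusotto [6] computed growth rates up to charge $10$ and identified the mechanism as an ergoregion instability. They also argued that the windows close when the phonon round trip time is of the order of the growth time.

The work closest to ours is that of Patrick, Geelmuyden, Erne, Barenghi and Weinfurtner [7,8], continued in [9]. They derived WKB resonance conditions for open and closed systems and compared the instability to $\alpha$-decay. The conditions were tested numerically for $\ell\le4$. They come without error bounds, and they take a numerically computed density as input.

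Rigorous work has concentrated on energetics, such as the Morse index for $\ell=2,3$ [10] and giant vortex ground states under rapid rotation [11]. The long wavelength modes of a narrow annulus were found in [12]. Exponentially small widths have been derived for semiclassical Schrödinger operators [13,14], but those theorems assume smooth potentials with, in the matrix case, weakly coupled channels. In a vortex the channels are strongly coupled, and the density develops a corner as $\ell\to\infty$.

We prove that the resonance conditions of [7] become exact at large charge. We then use them, together with an energy estimate, to find where confinement ceases to stabilise the vortex.

## II. Methods

The growth rates are smaller than every term neglected in a WKB expansion, so estimating those terms is not enough. We use two exact statements instead. First, the two evanescent modes can be removed without approximation, by an invariant cone argument from the theory of exponential dichotomies [15]. Second, the remaining equation conserves a Wronskian. This fixes the exponentially small part of its transfer matrix in terms of the exponentially large part, which perturbation theory does control.

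Modes far from the real axis are excluded by integral identities, with weights of the kind used by Howard [16] and Agmon [17]. For scalar equations we use the Liouville–Green and Airy approximations with Olver's error bounds [18]. No numerical calculation is involved.

Throughout, $\ell$ is sufficiently large. The letters $c$ and $C$ denote positive constants independent of $\ell$ and of the wall radius. They are uniform when the other parameters range over the stated compact sets.

## III. Outline and main results

In healing units the Gross–Pitaevskii equation is $i\partial_t\Psi=-\frac12\nabla^2\Psi+|\Psi|^2\Psi$. The vortex is $\Psi=Y(r)e^{i\ell\theta-it}$, with $Y(0)=0$ and $Y(\infty)=1$. Its linear modes are

$$\delta\Psi=e^{i\ell\theta-it}\left[u(r)e^{im\theta-i\omega t}+\bar v(r)e^{-im\theta+i\bar\omega t}\right],\qquad \omega=\omega_r+i\Gamma .$$

A mode grows if $\Gamma>0$. By symmetry we may take $m\ge0$.

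Modes are regular at $r=0$. In the *open system* they are square integrable. In the *closed system* they obey

$$\partial_r(u/Y)=\partial_r(v/Y)=0\quad\text{at }r=r_B. \tag{3.1}$$

As in the WKB analysis of [7], the density is that of the free vortex and the hydrodynamic perturbations satisfy Neumann conditions. This wall is the conservative Robin boundary for which the free vortex remains an exact stationary state.

Define

$$h=1/\ell,\qquad \nu=m/\ell,\qquad x=2r^2/\ell^2=e^{2y},\qquad n_0=\max(x-1,0),$$

$$\Delta=2\nu-\omega x,\qquad D=\sqrt{\Delta^2+n_0^2},\qquad Q=\nu^2+|x-1|-D. \tag{3.2}$$

We call the set $0<\nu<2$, $0<\omega<\omega_{\max}=\nu(2-\nu)$ the *superradiant band*. There $Q$ is negative in a cavity $(y_0,y_1)$, positive in a barrier $(y_1,y_2)$, and negative beyond $y_2$. The corresponding phase integrals are

$$I=\int_{y_0}^{y_1}\!\sqrt{-Q}\,dy,\qquad S=\int_{y_1}^{y_2}\!\sqrt{Q}\,dy,\qquad \Phi(y)=\ell\int_{y_2}^{y}\!\sqrt{-Q}\,dy-\frac\pi4 .$$

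We show in Sec. IV C that, with $Z=\nu^2-\kappa^2$,

$$S(\nu,\omega)=\int_0^\nu \operatorname{arcosh}\frac{2\nu+Z/\omega}{\sqrt{4\nu^2+2Z-Z^2}}\,d\kappa . \tag{3.3}$$

For $j=0,1,\dots$, define the *levels* $\omega_j$ and their rates $\Gamma_j$ by

$$\ell I(\nu,\omega_j)=\pi\left(j+\tfrac12\right),\qquad \Gamma_j=\frac{e^{-2\ell S(\nu,\omega_j)}}{4\ell\,|\partial_\omega I(\nu,\omega_j)|}. \tag{3.4}$$

A frequency *belongs to level $j$* if $\omega_j$ is the level nearest to its real part, at the given $m$. In Results 1 and 4, $(\nu,\omega_j)$ lies in a fixed compact subset of the band.

**Result 1 (Gamow law).** *In the open system exactly one growing mode belongs to level $j$. Its frequency $\omega_o+i\Gamma_o$ satisfies*

$$\omega_o=\omega_j+O(\ell^{-4/3}),\qquad \Gamma_o=\Gamma_j\left[1+O(\ell^{-1/3}\log\ell)\right].$$

**Result 2 (fastest growth at given $m$).** *Let $\Gamma_{\max}$ be the supremum of all growth rates of the open system with azimuthal number $m$. If $m/\ell\to\nu\in(0,2)$, then*

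$$\ell^{-1}\log\Gamma_{\max}\to-2S\big(\nu,\nu(2-\nu)\big).$$

**Result 3 (stability threshold).** *Fix a small $\delta>0$.*

*(a) If $1/\sqrt2+\delta\le r_B/\ell\le\sqrt3/2-\delta$, the closed system has no growing mode for any $m$.*

*(b) There is a length $L$, depending only on $\delta$, such that every interval of length $L$ in the range $r_B\ge(\sqrt3/2+\delta)\ell$ contains a radius with a growing mode.*

The lower limit in (a) only places the wall outside the empty core $r<\ell/\sqrt2$. At the threshold, the flow at the wall has Mach number $2$.

For the last result, let $v_g=d\omega/dk$ at $\omega_o$, where $\omega^2=k^2+k^4/4$.

**Result 4 (closing of the windows).** *Let $\ell\to\infty$ with $\Gamma_or_B/v_g\to s\in(0,\infty)$. Suppose that $\Phi$, evaluated at the wall and at frequency $\omega_o$, tends modulo $\pi$ to $\chi\in[-\pi/2,\pi/2]$. For $s\le1$ put*

$$\chi_c(s)=\arcsin\sqrt s+\sqrt{s(1-s)} .$$

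*If $s<1$ and $|\chi|>\chi_c$, no growing mode of the closed system belongs to level $j$. If $s>1$, or if $|\chi|<\chi_c$, exactly one does. For that mode, $(\omega-\omega_o)r_B/v_g$ tends to the unique root in the upper half plane of*

$$\zeta\sin(\zeta+\chi)+s\cos(\zeta+\chi)=0. \tag{3.5}$$

Sections IV A–G construct the regular solution. Results 1 and 2 are proved in Sec. IV H, and Results 3 and 4 in Sec. IV I. The estimates on the density are proved in the Appendix.

## IV. Quantised vortices

### A. Vortex solutions

The profile $Y$ is unique, positive and increasing, and it behaves as a multiple of $r^\ell$ at the origin [19]. Let a prime denote $\partial_y$, and put $n=xY^2$ and $b=hY'/Y$. Then

$$h^2Y''=(1-x+n)Y,\qquad hb'+b^2=1-x+n. \tag{4.1}$$

Write $\varepsilon=h^{2/3}$ and $\eta=h^{1/3}$. For fixed $\delta,M>0$, the Appendix shows that

$$\sup|n-n_0|\le C\varepsilon,\qquad \int|n-n_0|\,dy\le Ch\eta, \tag{4.2}$$

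$$|n-n_0|\le Ch^2x^{-1/2}\ \text{ and }\ b\le Ch\quad(y\ge\delta), \tag{4.3}$$

$$b\ge\sqrt{1-x}\quad(y\le0),\qquad n\le xe^{-c/h}\quad(y\le-\delta), \tag{4.4}$$

$$n\ge c\varepsilon\quad(|y|\le M\varepsilon),\qquad n\ge c(x-1)\quad(y\ge0). \tag{4.5}$$

### B. Fluctuations

With $U=(u,v)^T$ and the Pauli matrices $\sigma_i$, the Bogoliubov–de Gennes equations are

$$h^2U''=V(\omega)U,\qquad V=1+\nu^2-x+2n+\Delta\sigma_3+n\sigma_1. \tag{4.6}$$

The wall condition is $hU'=bU$ at $y_B$.

Let $V_0$ be $V$ with $n$ replaced by $n_0$, so that $V-V_0=(n-n_0)(2+\sigma_1)$. The eigenvalues of $V_0$ are $Q$ and $P=Q+2D$. In the notation of [7], $Q=h^2r^2W_+$ at the Thomas–Fermi density.

A growing mode of the open system decays exponentially in $r$, because the dispersion relation at infinity has no real wavenumber when $\Gamma\ne0$. In both systems, therefore, the flux $\mathcal J=h^2\operatorname{Im}U^\dagger U'$ of a growing mode vanishes at both ends. From (4.6),

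$$\mathcal J'=-\Gamma x\,U^\dagger\sigma_3U,\qquad\text{and hence}\qquad \int x\,U^\dagger\sigma_3U\,dy=0. \tag{4.7}$$

Multiplying (4.6) by $g^2U^\dagger$, for a real weight $g$, and taking the real part gives

$$\int\left[h^2|(gU)'|^2+g^2U^\dagger V(\omega_r)U\right]dy-\left[hbg^2|U|^2\right]_{y_B}=h^2\!\int g'^2|U|^2dy. \tag{4.8}$$

Also, by (4.1), any $f$ vanishing at the origin satisfies

$$\mathcal L[f]:=\int|hf'-bf|^2dy=\int\left[h^2|f'|^2+(1-x+n)|f|^2\right]dy-\left[hb|f|^2\right]_{y_B}. \tag{4.9}$$

The wall terms are absent in the open system.

### C. Cavity and barrier

Let $(\nu,\omega)$ lie in the band. For $x\le1$ we have $Q=(1-\nu)^2-(1-\omega)x$, which vanishes at $x_0=(1-\nu)^2/(1-\omega)<1$. When $m=\ell$, this means $y_0=-\infty$.

For $x\ge1$ we have $Q\le\nu^2$. If $0\le\kappa<\nu$, the inequality $Q>\kappa^2$ is equivalent to

$$\omega^2x^2-2(2\nu\omega+Z)x+4\nu^2+2Z-Z^2<0. \tag{4.10}$$

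The quadratic is positive at $x=1$ and negative at $x=2\nu/\omega$. Its roots therefore satisfy $1<x_-<2\nu/\omega<x_+$. At $\kappa=0$ they are the simple turning points $x_1$ and $x_2$.

Slicing the area under $\sqrt Q$ horizontally gives $S=\frac12\int_0^\nu\log(x_+/x_-)\,d\kappa$. Inserting the sum and product of the roots yields (3.3). In particular, $S$ decreases with $\omega$.

The derivative $\partial_\omega Q=x\Delta/D$ is positive in the cavity, so $\partial_\omega I<0$ and the level spacing is of order $h$. Beyond the barrier, $\partial_\omega Q\le-cx$. Since the turning points are simple, $I$, $S$ and $\Phi$ extend holomorphically in $\omega$.

### D. Location of the growing modes

Here $\nu$ lies in a compact subset of $(0,2)$, $U$ is a growing mode, and $\Delta$ is evaluated at $\omega_r$. Put

$$d=\nu^2/4,\qquad g_0^2=x/\max(|\Delta|,d),\qquad N=\{y:|\Delta|\le d\}.$$

Then $|g_0'/g_0|\le\max(1,2\nu/d)$. Using (4.9) and $1+\sigma_1\ge0$ in (4.8), we obtain

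$$(\nu^2-Ch^2)\|g_0U\|^2\le-\int\frac{\Delta}{\max(|\Delta|,d)}\,x\,U^\dagger\sigma_3U\,dy,$$

where the norm is that of $L^2(dy)$. The fraction is locally constant outside $N$, and its derivative is bounded. Inserting (4.7) and integrating by parts gives

$$\Gamma\,\|g_0U\|^2\le C\int_N|\mathcal J|\,dy. \tag{4.11}$$

Thus $\omega_r>0$, since otherwise $N$ is empty.

Now let $\omega_r$ be bounded. Suppose that the points within a distance $\Lambda$ of $N$ lie in the system and have $V(\omega_r)\ge\nu^2/3$. In (4.8), take $g=e^{-\nu\operatorname{dist}(y,N)/2h}$, cut off smoothly between the distances $\Lambda/2$ and $\Lambda$. Since $g_0\ge c$ on the support of $g$,

$$\int_N(|U|^2+|hU'|^2)\,dy\le Ce^{-\nu\Lambda/2h}\|g_0U\|^2 .$$

Together with (4.11), this yields

$$\Gamma\le C_\Lambda\,e^{-\nu\Lambda/2h}. \tag{4.12}$$

Because $Q\ge\nu^2-|\Delta|$, some fixed $\Lambda>0$ is always admissible, provided that any wall lies beyond the barrier. Every such growth rate is therefore exponentially small. For $x>1$ we also have $Q\ge\nu^2-\Delta^2/2n_0$. In the open system, $\Lambda$ can thus be taken arbitrarily large if $\omega_r$ is small enough.

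Finally, the open system has no growing mode with $\omega_r\ge\omega_{\max}+2\delta$, for fixed $0<\delta<\nu^2$. To see this, take

$$\lambda(y)=\min(\omega_{\max}+\delta,\,2\nu/x),\qquad g^2=1/(\omega_r-\lambda).$$

Then $g^2V(\omega_r)=g^2V(\lambda)-x\sigma_3$, and the last term drops out of (4.8) by (4.7). For $x\le1$ we have $g'=0$ and $V(\lambda)\ge V_0(\lambda)\ge0$. For $x\ge1$ we have $|g'|\le Cg$ and $|2\nu-\lambda x|\le\nu^2-\delta$, so $V(\lambda)\ge\delta-C\varepsilon$. Hence (4.8) forces $U=0$.

### E. Removing the evanescent modes

Let $\omega_r$ lie in a compact subset of $(0,2\nu)$, and let $|\Gamma|\le h$. For $x\le1$ we have $\operatorname{Re}\Delta\ge c$, and for $x\ge1$ we have $\Delta+\omega n_0=2\nu-\omega$. It follows that $|D|$ and $|P|$ are both comparable to $1+x$.

The eigenvectors of $V_0$ for $P$ and $Q$ are $e_+=(\cos\alpha,\sin\alpha)^T$ and $e_-=(-\sin\alpha,\cos\alpha)^T$, where $(\cos2\alpha,\sin2\alpha)=(\Delta,n_0)/D$. Here $\alpha=0$ for $x\le1$, and $\alpha'=x(2\nu-\omega)/D^2=O(1/x)$ for $x>1$.

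Writing $U=we_-+ze_+$ and $hU'=w_1e_-+z_1e_+$ turns (4.6) into

$$\begin{aligned}hw'&=w_1-h\alpha'z,& hw_1'&=Qw-h\alpha'z_1+e_-^T(V-V_0)U,\\ hz'&=z_1+h\alpha'w,& hz_1'&=Pz+h\alpha'w_1+e_+^T(V-V_0)U.\end{aligned} \tag{4.13}$$

Put $a=\sqrt P$, $X=(w,w_1/a)$ and $z_\pm=z\pm z_1/a$, and let a dot denote $(h/|a|)\partial_y$. Up to errors bounded by $C\varepsilon(|X|+|z_+|+|z_-|)$ on the whole line,

$$\dot z_\pm=\pm z_\pm,\qquad \dot X=\begin{pmatrix}0&1\\Q/P&0\end{pmatrix}X .$$

For real $\omega$, the symmetric part of this matrix has norm $1-D/P\le1-c$, because $P+Q>0$. Allowing $|\Gamma|\le h$ changes this by $O(h)$. Thus $|X|$ grows and decays strictly more slowly than $z_\pm$, even under the barrier.

Consider the cone $|X|+|z_-|\le M\varepsilon|z_+|$. On its boundary, the logarithmic growth rate of the left side is at most $1-c+C/M$. That of the right side is at least $1-C\varepsilon$. For a large fixed $M$, the cone is therefore invariant as $y$ increases.

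Start a solution on the axis of the cone, normalise it by $z_+(0)=1$, and send the starting point to $-\infty$. By Montel's theorem, a subsequence converges to a solution $A$ that lies in the cone for all $y$. It is holomorphic in $\omega$ and real for real $\omega$. It tends to zero at the origin and grows exponentially in $r$. Reversing $y$ gives a solution $B$ in the cone $|X|+|z_+|\le M\varepsilon|z_-|$.

Since $V$ is symmetric, the Wronskian

$$\mathcal W(U,\tilde U)=w\tilde w_1-w_1\tilde w+\tfrac a2(z_-\tilde z_+-z_+\tilde z_-)$$

of two solutions is constant. The cone conditions give $\mathcal W(A,B)\neq0$.

Let $\mathcal M$ be the two-dimensional space of solutions with $\mathcal W(U,A)=\mathcal W(U,B)=0$. These two equations imply $|z_\pm|\le C\varepsilon|X|$ at every $y$. Hence the values $(w,w_1)$ at any point are coordinates on $\mathcal M$. They obey an exact linear system of the form

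$$hw'=w_1+O(h\varepsilon|\alpha'|)\,|X|,\qquad hw_1'=Qw+O(h\varepsilon|a\alpha'|+|n-n_0|)\,|X|. \tag{4.14}$$

Antisymmetric forms on a plane are proportional, so on $\mathcal M$

$$\mathcal W=[1+O(\varepsilon^2)]\,(w\tilde w_1-w_1\tilde w). \tag{4.15}$$

The solutions regular at the origin form a plane that depends holomorphically on $\omega$ and contains $A$. Letting $r\to0$ shows that $\mathcal W$ vanishes on this plane. It is therefore spanned by $A$ and one solution $\varphi\in\mathcal M$.

### F. Mode asymptotics

We now work in a small neighbourhood of a point of the band, which suffices by compactness. Fix $y_a\in(y_0,0)$ and $y_b>y_2$. Frequencies are restricted to the strip $\Sigma$ given by $|\Gamma|\le h/\log\ell$.

Let $\vartheta=\pi/4+\ell\int_{y_a}^{y_1}\sqrt{-Q}\,dy$. For an element of $\mathcal M$, define amplitudes $(c_1,c_2)$ at $y_a$ by

$$w=(-Q)^{-1/4}[c_1\cos\vartheta+c_2\sin\vartheta],\qquad w_1=(-Q)^{1/4}[c_1\sin\vartheta-c_2\cos\vartheta],$$

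and amplitudes $(p,q)$ at $y_b$ by

$$w=(-Q)^{-1/4}[p\cos\Phi-q\sin\Phi],\qquad w_1=-(-Q)^{1/4}[p\sin\Phi+q\cos\Phi]. \tag{4.16}$$

#### 1. The core

For $y\le y_a$, the solution $\varphi$ obeys $hw'=w_1$ and $hw_1'=Qw+n(2w+z)$. Without the last term, the regular solution is the Bessel function $w_0=J_{|\ell-m|}(\ell\sqrt{(1-\omega)x})$.

To compare the two, consider

$$\mathcal E=|w_1|^2-(\operatorname{Re}Q)|w|^2+(1-\omega_r)hx\operatorname{Re}(\bar ww_1),$$

which vanishes at the origin. Using (4.4), $\Gamma=o(h)$ and $|\operatorname{Re}Q|\le1$, we find

$$\mathcal E'=(1-\omega_r)x\left[|w_1|^2+(2+\operatorname{Re}Q)|w|^2\right]+o(1)\,x|X|^2\ge cx|X|^2 .$$

Hence $\int_{-\infty}^{y_a}x|X|^2dy\le C|X(y_a)|^2$. The same bound holds for $w_0$.

Now integrate the identity $h(w_0w_1-hw_0'w)'=nw_0(2w+z)$. By (4.4) and the Cauchy–Schwarz inequality, $(w,w_1)$ and $(w_0,hw_0')$ are parallel at $y_a$ up to an exponentially small angle.

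At $y_a$, the ratio of the order of the Bessel function to its argument is below one and bounded away from it. Stationary phase in Bessel's integral then gives Debye's formula, uniformly down to order zero:

$$w_0\propto(-Q)^{-1/4}\left[\cos(\ell I-\vartheta)+O(h)\right],$$

together with its differentiated form. We normalise $\varphi$ by $c_1\cos\ell I+c_2\sin\ell I=1$ and conclude that

$$(c_1,c_2)=(\cos\ell I,\ \sin\ell I)+O(h). \tag{4.17}$$

#### 2. The far field

For $y\ge y_b$, put $\xi_\pm=(-Q)^{1/4}w\mp i(-Q)^{-1/4}w_1$. Here $|Q|$ is comparable to $x$. By (4.3) and (4.14),

$$\xi_\pm'=\pm i\Phi'\xi_\pm+\frac{Q'}{4Q}\,\xi_\mp+O(\varepsilon/x)|\xi| .$$

Adding $\pm Q'\xi_\mp/(8iQ\Phi')$ to $\xi_\pm$ removes the middle term. This is a change of relative size $O(hx^{-1/2})$, and the remaining error coefficients have integral $O(\varepsilon)$ over $[y_b,\infty)$.

Since $\partial_\omega Q\le-cx$ for real $\omega$, the function $\operatorname{Im}\Phi$ is monotone in $y$. Gronwall's inequality then shows that (4.16) holds for all $y\ge y_b$, with an error inside the brackets of

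$$O(\varepsilon)\,(|p|+|q|)\,e^{|\operatorname{Im}\Phi|}. \tag{4.18}$$

For $\Gamma>0$, Volterra iteration from infinity gives a solution $(\xi_+,\xi_-)=e^{i\Phi}[(1,0)+O(\varepsilon)]$. It is holomorphic in $\omega$, decays exponentially in $r$, and has

$$p=[i+O(\varepsilon)]\,q. \tag{4.19}$$

By (4.15), every independent element of $\mathcal M$ grows exponentially.

### G. Scattering

Let $T$ be the exact matrix taking $(c_1,c_2)$ to $(p,q)$. Equation (4.15) gives

$$\det T=1+O(\varepsilon^2). \tag{4.20}$$

We need two standard facts about the scalar equation $h^2w''=Qw$ on $[y_a,y_b]$, for real $\omega$ [18, Chs. 6 and 11]. Its transfer matrix is $2e^{\ell S}[\operatorname{diag}(1,0)+O(h)]$. Its propagator for $(w,hw')$ between $\tilde y$ and $y$ is bounded by

$$C\,|Q(y)Q(\tilde y)|^{-1/4}\exp\Big|\ell\int_{\tilde y}^y\sqrt{\max(Q,0)}\,dy\Big| .$$

The corner of $Q$ at $y=0$ lies strictly inside the cavity. Matching the approximations on its two sides adds only $O(h)$.

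We apply Duhamel's formula and Gronwall's inequality to (4.14). The relative change in the transfer matrix is at most a constant times

$$\int_{y_a}^{y_b}|Q|^{-1/2}\left(\varepsilon+|n-n_0|/h\right)dy=O(\eta).$$

Here we used (4.2) near $y=0$ and (4.3) near the turning points. Thus

$$T=2e^{\ell S}\left[\operatorname{diag}(1,0)+O(\eta)\right] \tag{4.21}$$

for real $\omega$.

For $|\Gamma|\le h$, include $Q(\omega)-Q(\omega_r)=O(h)$ in the perturbation. The same argument shows that the error term in (4.21), which is holomorphic, remains bounded. The two-constants theorem [20], applied on half discs of radius $h$, bounds it by $C\eta^{1-C|\Gamma|/h}$. So (4.21) holds throughout $\Sigma$.

For the solution $\varphi$, we have the exact identity

$$(p,q)=T_{11}\,(F,\ G+EF),$$

where

$$F=c_1+\frac{T_{12}}{T_{11}}c_2,\qquad G=\frac{c_2\det T}{T_{11}^2},\qquad E=\frac{T_{21}}{T_{11}} .$$

These functions are holomorphic in $\Sigma$ and real on the real axis. By (4.17), (4.20) and (4.21),

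$$F=\cos\ell I+O(\eta),\qquad G=\tfrac14e^{-2\ell S}\left[\sin\ell I+O(\eta)\right],\qquad E=O(\eta). \tag{4.22}$$

The error in $G$ carries the same exponential factor as $G$ itself. This is the gain from the exact Wronskian.

By Cauchy's estimate, the error in $F$ has derivative $O(\ell\eta\log\ell)$ in the middle half of $\Sigma$. Hence $F$ has exactly one zero belonging to level $j$. It is real and lies at $\omega_*=\omega_j+O(h\eta)$. When $|\omega-\omega_*|=O(h\eta)$, both $\ell I$ and $\ell S$ vary by $O(\eta)$, so

$$\frac FG=\frac{\omega-\omega_*}{\Gamma_j}\left[1+O(\eta\log\ell)\right]. \tag{4.23}$$

For all $\omega\in\Sigma$ belonging to the level, (4.22) and (4.23) give

$$|G/F|\le C\,\Gamma_j/|\omega-\omega_*|. \tag{4.24}$$

### H. Open systems

#### 1. The resonance condition

By (4.12), a growing mode belonging to level $j$ has $\omega\in\Sigma$. The mode is a combination of $\varphi$ and $A$. Since $A$ grows faster than every element of $\mathcal M$, its coefficient must vanish.

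Thus $\omega$ is an eigenfrequency precisely when $\varphi$ is the decaying solution (4.19), that is, when

$$F=[i+O(\eta)]\,G. \tag{4.25}$$

The bracket is holomorphic for $\Gamma>0$. By (4.24), any root has $|\omega-\omega_*|\le C\Gamma_j$. Equation (4.23) then turns (4.25) into

$$\omega-\omega_*=i\Gamma_j\left[1+O(\eta\log\ell)\right]. \tag{4.26}$$

Rouché's theorem on the disc $|\omega-\omega_*-i\Gamma_j|\le\Gamma_j/2$ gives exactly one root. This proves Result 1.

#### 2. The fastest mode

Result 1, applied to levels near $\omega_{\max}-\delta$ with $\delta$ arbitrarily small, gives the lower bound in Result 2.

For the upper bound, take any sequence of growing modes. By Sec. IV D we may assume that $\omega_r$ tends to some $\hat\omega\in[0,\omega_{\max}]$. If $\hat\omega=0$, then (4.12) holds for every $\Lambda$ and there is nothing more to prove.

Otherwise, Secs. IV E and IV F 2 apply, since they do not involve the cavity. We normalise the mode by $(p,q)=(1,-i)+O(\varepsilon)$. Fix a point $\hat y$ inside the limiting barrier and to the left of $N$, and put

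$$\sigma(y)=\ell\int_y^{y_b}\sqrt{\max(Q,0)}\,dy,$$

with $Q$ evaluated at $\omega_r$. We repeat the argument of Sec. IV G leftwards through the single turning point $y_2$, noting that $\Gamma$ is exponentially small. It gives $|X|\le C|Q|^{-1/4}e^{\sigma}$ on $[\hat y,y_b]$. Since $|q|\to1$, it also gives $|w|\ge ce^\sigma$ near $\hat y$.

Hence $\|g_0U\|^2\ge ch\,e^{2\sigma(\hat y)}$. For $y\in N$, equation (4.7) gives

$$|\mathcal J(y)|\le|\mathcal J(y_b)|+\Gamma\int_y^{y_b}x|U|^2dy\le C+o(1)\,\Gamma\|g_0U\|^2 .$$

Inserting this in (4.11), we find $\Gamma\le Ch^{-1}e^{-2\sigma(\hat y)}$. Letting $\hat y$ approach the inner end of the barrier yields

$$\limsup\ell^{-1}\log\Gamma\le-2S(\nu,\hat\omega)\le-2S(\nu,\omega_{\max}).$$

This proves Result 2.

### I. Closed systems

#### 1. The resonance condition

Let $y_B\ge y_b$. The wall conditions are $z_1=bz$ and $w_1=bw$, with $b=O(h)$. For the solution $A$,

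$$z_1-bz=\tfrac12az_+[1+O(\varepsilon)],\qquad w_1-bw=O(\varepsilon)\,az_+ .$$

The first wall condition therefore fixes the multiple of $A$ to be added to $\varphi$. The second becomes a linear condition on $\varphi$ of the form $w_1=O(\varepsilon)|aX|$. By (4.18), the eigenfrequencies in $\Sigma$ are exactly the roots of

$$FH_1+GH_2=0,\qquad (H_1,H_2)=(\sin\Phi_B,\cos\Phi_B)+O\big(\eta\,e^{|\operatorname{Im}\Phi_B|}\big), \tag{4.27}$$

where $\Phi_B=\Phi(y_B)$. The $H_i$ are holomorphic in $\omega$, real for real $\omega$, and continuous in $r_B$. The quantities $F$, $G$ and $\omega_*$ do not depend on $r_B$. Dropping the errors in (4.22) and (4.27) recovers the closed-system condition of [7].

The travel time $\tau=\partial_\omega\Phi_B(\omega_*)$ is comparable to $r_B$, and $\partial_\omega^2\Phi_B=O(r_B)$. When $r_B/\ell\to\infty$, the large $x$ form of (3.2) gives $\tau v_g/r_B\to1$.

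#### 2. Closing of the windows

Under the hypotheses of Result 4, $\tau$ is exponentially large. By (4.26), $\Gamma_j\tau\to s$, $\tau(\omega_o-\omega_*)\to0$ and $\Phi_B(\omega_*)\to\chi$ modulo $\pi$.

Put $\zeta=\tau(\omega-\omega_*)$ and multiply (4.27) by $\Gamma_j\tau/G$. By (4.23), the left side converges, up to a sign, to the left side of (3.5). The convergence is uniform for bounded $\zeta$.

No growing mode of the level has $|\zeta|\ge M$, if $M$ is a large constant. Indeed, such a mode lies well inside $\Sigma$ by (4.12). On the unit $\zeta$-disc around it, (4.24) reduces (4.27) to

$$\sin\Phi_B=O(M^{-1}+\eta)\,e^{|\operatorname{Im}\Phi_B|},$$

and $\partial_\zeta\Phi_B=1+O(h)$. The root is thus close to a real point where $\sin\Phi_B=0$. By Rouché's theorem, it is the only root within distance $\frac12$ of that point. Roots come in conjugate pairs, so it is real.

It remains to count the roots of (3.5). For a large integer $K$, consider the square centred at $-\chi$ with half-side $(K+\frac12)\pi$. Comparison with $\zeta\sin(\zeta+\chi)$ on its boundary shows that it contains $2K+2$ roots.

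The real roots are the solutions of

$$\Theta(\zeta)+\chi\in\pi\mathbb Z,\qquad \Theta(\zeta)=\zeta+\frac\pi2-\arctan\frac\zeta s .$$

Across the square, $\Theta+\chi$ passes through $2K$ multiples of $\pi$. Moreover, $\Theta'=1-s/(s^2+\zeta^2)$.

If $s>1$, each multiple is attained once. The other two roots form a conjugate pair.

If $s\le1$, then $\Theta$ decreases for $\zeta^2<s(1-s)$, and its critical values are $\chi_c$ and $\pi-\chi_c$. When $|\chi|>\chi_c$, one multiple is attained three times and all roots are real. When $|\chi|<\chi_c$, there is again one conjugate pair.

In each of these cases the roots are simple. Hurwitz's theorem and conjugation symmetry transfer the count to (4.27). This proves Result 4.

Two consequences follow. As $r_B$ increases through one period of $\chi$, the phase advances uniformly while $s$ is asymptotically constant. The fraction of radii at which the level is unstable therefore tends to

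$$\frac2\pi\left[\arcsin\sqrt s+\sqrt{s(1-s)}\right]\quad(s\le1), \tag{4.28}$$

and to one for $s\ge1$. The windows close at $r_B\sim v_g/\Gamma_o$.

Next, write (3.5) as $e^{2i(\zeta+\chi)}=(\zeta-is)/(\zeta+is)$, and let $\gamma=\operatorname{Im}\zeta>0$ be the limit of $\Gamma r_B/v_g$. Taking moduli gives $e^{-2\gamma}\ge|\gamma-s|/(\gamma+s)$, or

$$\gamma\tanh\gamma\le s\le\gamma\coth\gamma. \tag{4.29}$$

Equality holds on the left at $\chi=0$, and on the right at $\chi=\pi/2$ when $s>1$. To leading order, the peak growth rate thus obeys

$$\Gamma\tanh(\Gamma r_B/v_g)=\Gamma_o .$$

This law joins the $r_B^{-1/2}$ decay and the plateau seen numerically in [5,6].

#### 3. Instability above the threshold

On the upper edge of the band, $x_1=1$, and (4.10) gives

$$x_2=\frac{6-\nu^2}{(2-\nu)^2}\to\frac32\quad\text{as }\nu\to0 .$$

The value $x=3/2$ corresponds to $r=\sqrt3\,\ell/2$. Given $\delta$, we can therefore choose a point of the band, and a point $y_b>y_2$, such that $y_b\le y_B$ for all radii in Result 3(b). We take $m$ and $j$ so that $(m/\ell,\omega_j)$ tends to this point.

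For these radii, $\partial\Phi_B/\partial r_B=\sqrt{-2Q/x}\ge c$. By (4.27), $H_1(\omega_*)$ vanishes somewhere in every interval of a fixed length $L$. We claim that every such radius is unstable. Passing to subsequences, it suffices to treat three cases.

- If $\Gamma_j\tau\to0$, consider the disc $|\omega-\omega_*|\le2\sqrt{\Gamma_j/\tau}$. There Cauchy's estimate gives $H_1/H_2=\tau(\omega-\omega_*)[1+o(1)]$. The condition becomes $\tau(\omega-\omega_*)^2=-\Gamma_j[1+o(1)]$, as in the two-mode approximation of [9]. It has a root with $\Gamma\sim\sqrt{\Gamma_j/\tau}$.
- If $\Gamma_j\tau\to s\in(0,\infty)$, Result 4 applies with $\chi=0$.
- If $\Gamma_j\tau\to\infty$, then $H_2/H_1\to-i$ on the disc $|\omega-\omega_*-i\Gamma_j|\le\Gamma_j/2$. There is a root with $\Gamma\sim\Gamma_j$.

In the first and third cases the root is supplied by Rouché's theorem. This proves Result 3(b).

#### 4. Stability below the threshold

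Now let $1+c\le x_B\le\frac32-c$, with $m\ge0$ arbitrary. The edge of the core rotates at angular velocity $2/\ell$. In the frame rotating with it, the Thomas–Fermi flow is subsonic exactly when $1<x<3/2$. This suggests an energy argument like Ripa's for shallow water [21]. To apply it, we must control the empty core and its boundary layer uniformly in $m$.

The energy in this frame is

$$\mathcal Q[U]=\int\left[h^2|U'|^2+U^\dagger V(2\nu)U\right]dy-\left[hb|U|^2\right]_{y_B}.$$

A growing mode has $\mathcal Q=(\omega-2\nu)\int x\,U^\dagger\sigma_3U\,dy=0$. If $\mathcal Q\ge0$, the mode minimises $\mathcal Q$, so it also solves (4.6) at the frequency $2\nu$. This forces $U=0$. It is therefore enough to prove that $\mathcal Q\ge0$.

For $m=0$ this follows from (4.9). For $m\ge1$ we distinguish two cases, with $\nu_0=2^{-14}$.

*The case $\nu\ge\nu_0$.* For $x\le1$ we have $V\ge V_0$, and $V_0(2\nu)$ is diagonal with entries $(1\pm\nu)^2(1-x)+\nu^2x\ge0$. For $x\ge1$, its lower eigenvalue is

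$$\nu^2-(x-1)\left(\sqrt{1+4\nu^2}-1\right)\ge\nu^2(3-2x)\ge c .$$

This dominates $V-V_0=O(\varepsilon)$. By (4.3) and the trace inequality, the wall term is at most $\int_0^{y_B}(h^2|U'|^2+Ch^2|U|^2)\,dy$. Hence $\mathcal Q\ge0$.

*The case $h\le\nu\le\nu_0$.* With $f_\pm=(u\pm v)/\sqrt2$,

$$\mathcal Q=\mathcal L[f_+]+\mathcal L[f_-]+\int\left[(\nu^2+2n)|f_+|^2+\nu^2|f_-|^2+4\nu(1-x)\operatorname{Re}\bar f_+f_-\right]dy .$$

For a real function $g$ vanishing at the wall, expanding $\int|hf'-bf+gf|^2dy\ge0$ gives

$$\mathcal L[f]\ge\int(2bg-g^2+hg')|f|^2dy .$$

Let $\beta=\max(1-x,0)$. We use $g=\beta$ for $f_+$ and $g=\beta^3$ for $f_-$. If $p_\pm$ denote the resulting coefficients of $|f_\pm|^2$, it suffices to show that $p_\pm\ge0$ and

$$p_+p_-\ge4\nu^2(1-x)^2. \tag{4.30}$$

For $x>1$ we have $p_+\ge2n$ and $p_-=\nu^2$, so we need $n\ge2(x-1)^2$. When $x-1$ is below a small constant, this follows from (4.5). Otherwise it follows from (4.2) and $x\le\frac32-c$.

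For $x<1$, the bound $b\ge\sqrt\beta$ gives

$$p_+\ge\beta^{3/2}-2h+2n\ge\tfrac12\beta^{3/2},\qquad p_-\ge\nu^2+\beta^{7/2}-6h\beta^2\ge\tfrac12(\nu^2+\beta^{7/2}).$$

The first estimate uses (4.5) in the region $\beta^{3/2}<4h$. The second uses $6h\beta^2\le\frac12\beta^{7/2}+Ch^{7/3}$ and $\nu\ge h$.

Condition (4.30) now follows from

$$\nu^2+\beta^{7/2}\ge16\nu^2\beta^{1/2}.$$

If $\beta\le2^{-8}$, the first term on the left suffices. Otherwise $\beta^3\ge16\nu_0^2$, and the second term suffices. This proves Result 3(a).

## V. Conclusion

For giant vortices, the analogy with $\alpha$-decay proposed in [7] holds quantitatively. Each level inside the superradiant band carries exactly one growing mode, whose rate is the explicit expression (3.3)–(3.4). A reflecting wall removes every instability if it lies where the Mach number exceeds two. Further out, unstable radii recur at bounded intervals, and for each level they fill all radii beyond $v_g/\Gamma_o$.

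The proofs are asymptotic, and we have not estimated how large $\ell$ must be. Results 1, 2 and 4 do not cover fixed $m$, which includes the fastest mode found numerically, $m=2$ [6]. Result 4 describes a single level, and other levels may grow while that one is stable. At the top of the band we obtain the exponent of the growth rate but not its prefactor. A wall at which the density vanishes has its own healing layer and needs a separate analysis.

Equation (3.5) depends only on the presence of a narrow, isolated resonance, so we expect it to be useful at small charge too. For $\ell=2$, the values $\omega_o=0.439$ and $\Gamma_o=2.43\times10^{-3}$ published in [5] give $v_g/\Gamma_o\approx440$ healing lengths. This lies outside the range of our proof, but it is close to the crossover at about $500$ reported there.

## Appendix: Density of a giant vortex

For $y>0$, put $Y_0=\sqrt{1-e^{-2y}}$ and $\phi=10h^2/\sinh^3y$. We claim that

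$$Y_-:=Y_0e^{-\phi}\ \le\ Y\ \le\ Y_+:=Y_0(1+\phi). \tag{A1}$$

We will use the identities

$$x-1=2e^y\sinh y,\qquad (\log Y_0)''=-\frac1{2\sinh^2y},$$

$$\phi'=-3\phi\coth y,\qquad \phi''=9\phi+\frac{12\phi}{\sinh^2y}.$$

Since $Y_0$ is increasing and concave,

$$h^2\frac{Y_+''}{Y_+}\le h^2\phi''=\tfrac65\phi^2\sinh y+9h^2\phi\le(x-1)(2\phi+\phi^2)=1-x+xY_+^2 .$$

Here $9h^2\phi$ is at most $\frac14\phi^2\sinh y$ if $\sinh y\le\frac12$, and at most $4\phi\sinh y$ otherwise. So $Y_+$ is a supersolution of (4.1).

Similarly, since $(\log Y_-)'\ge-\phi'>0$,

$$-h^2\frac{Y_-''}{Y_-}\le\frac{\phi\sinh y}{10}\left(\tfrac12+12\phi-9\phi^2\right)+9h^2\phi(1-\phi).$$

The right side is negative for $\phi\ge2$. For $\phi\le2$ we have $\sinh y\ge\varepsilon$, and the right side is at most $\frac12\phi\sinh y$. In both cases it is below $(x-1)(1-e^{-2\phi})$. So $Y_-$ is a subsolution.

The ratios $Y/Y_+$ and $Y_-/Y$ tend to $0$ as $y\to0$ and to $1$ as $y\to\infty$. Suppose that one of them, written $f_1/f_2$, has a maximum greater than one. At that point $f_1''/f_1\le f_2''/f_2$. The differential inequalities, however, give

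$$h^2(f_1''/f_1-f_2''/f_2)\ge x(f_1^2-f_2^2)>0 .$$

This contradiction proves (A1).

For $y\ge\varepsilon$ we have $\phi\le10$, and (A1) gives

$$|n-n_0|\le Ch^2e^y/\sinh^2y,\qquad n\ge c(x-1). \tag{A2}$$

Since $Y$ is increasing, $Y^2\le C\varepsilon$ for $y\le\varepsilon$.

Next, suppose that $b<\sqrt{1-x}$ at some $y<0$. By (4.1), $b'>0$ there. The inequality then persists as $y$ decreases, and $b$ decreases with $y$. This contradicts $b\to1$ at the origin. Hence $b\ge\sqrt{1-x}$, and integration gives

$$n\le C\varepsilon x\exp\Big(-\frac2h\int_y^0\sqrt{1-x}\,dy\Big)\qquad(y\le0). \tag{A3}$$

Equations (A2) and (A3), with the bound $|n-n_0|\le C\varepsilon$ on $[0,\varepsilon]$, give (4.2), (4.4) and the first part of (4.3).

Finally, suppose that $1-x+n\le\lambda^2$ on $[y-h/\lambda,\,y]$. Comparison of (4.1) with the solution of $hb'=\lambda^2-b^2$ that is infinite at the left endpoint gives $b(y)\le\lambda\coth1$. For $y\ge\delta$ we may take $\lambda=Ch$, which completes (4.3). For $|y|\le M\varepsilon$, with $M\ge1$, we may take $\lambda=C\sqrt\varepsilon$. Then $\log Y$ varies by $O(1)$ across this layer. Together with (A2), this gives (4.5).
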